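# Prescribed Convex Shapes in Domains of Arbitrary Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniformization theorem of Courant, Manel and Shiffman is extended to arbitrary planar domains, with no bound on the eccentricity of the prescribed convex sets. If convex sets, segments included, are assigned continuously to the complementary components of a domain, then the domain can be mapped conformally so that each component becomes a point or a homothetic copy of its set, rotated by less than any given angle. No rotation is needed if the long axes satisfy an energy condition. We also determine the $C^1$ fields of segments for which Schramm's shape field theorem holds in infinite connectivity. They are exactly the fields with straight integral curves.

## 1. Introduction

### Prescribed Shapes

Take a planar domain, and assign a compact convex set to each component of its complement. We call these components *holes*. Is there a conformal map which turns every hole into a point or a homothetic copy of its set? For finitely many holes the answer is yes, by Courant, Manel and Shiffman [C-M-S]. Schramm [Sch1] derived this from his convex packing theorem, and Brandt [Br] and Harrington [Ha] showed that convexity is not needed.

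For arbitrary domains, two extreme cases are known. The case of disks is Koebe's conjecture. It was proved for countably many holes by He and Schramm [H-S], and in general in the recent preprint [O]. By [Sch2], disks may then be replaced by other shapes whose area is comparable to the square of their diameter. The case of parallel segments is the classical slit theorem. FitzGerald and Weening [F-W] extended it to continuous assignments of finitely many directions.

Our first result contains both cases and covers the shapes in between. The *fatness* of a convex set is its area divided by the square of its diameter. We write $\operatorname{width}(P,\theta)$ for the width of the narrowest strip of direction $\theta$ containing $P$. The space of holes carries the quotient topology.

**5.1 Theorem.** *Let $G$ be any domain containing $\infty$. To each hole $b$ assign a compact convex set $P_b$ which is not a point. Assume the following.*

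*(a) If $P_b$ has interior, then the fatness is bounded below on a neighborhood of $b$ in the space of holes.*

*(b) There are a constant $C$ and a continuous real function $\theta$ on a neighborhood of $\hat{\mathbb C}-G$, constant on each hole, such that*
$$\operatorname{width}(P_b,\theta(b))^2\le C\operatorname{area}(P_b)\qquad\text{for all } b .$$
*The Dirichlet integral of $\theta$ in $G$ is finite, and the values $\theta(b)$ form a set of measure zero.*

*Then there is a conformal map $f(z)=z+O(1/z)$ of $G$ under which each hole $b$ corresponds to a point or to a set homothetic to $P_b$.*

Condition (a) holds for every continuous assignment, and it cannot be dropped (Remark 7.2). Condition (b) says that $\theta$ is the direction of the long axis of the thin shapes. It can always be arranged by small rotations.

**5.2 Theorem.** *Let $G$ be any domain containing $\infty$. Let $b\mapsto P_b$ be any continuous assignment of compact convex sets which are not points, and let $\epsilon>0$. Then there is a conformal map $f(z)=z+O(1/z)$ of $G$ under which each hole $b$ corresponds to a point, or to a homothetic copy of $P_b$ rotated by less than $\epsilon$.*

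We use Koebe's theorem [O] to replace $G$ by a circle domain, and do not reprove it. The approximation scheme and the length-area method with weights on the holes are those of [Sch2]. That method needs the squares of the diameters of the image holes to have bounded sum. Later work on thin holes, such as [E-R] and [K-N], assumes a packing condition instead. Both conditions can fail here, and so can equicontinuity of the approximating maps $f_n$. We estimate only the twisted coordinate $\operatorname{Im}(e^{-i\theta}f_n)$, and show that by convexity this determines the limit holes.

### Shape Fields

In [Sch1, Theorem 9.6] the shape of a hole may depend on its position in the target. That paper ends with an example, the field of segments tangent to a foliation by straight lines. Among $C^1$ fields of segments, these turn out to be the only ones for which the theorem extends.

**6.1 Theorem.** *Let $H'$ be a Jordan domain, and let $\mathfrak F$ be a shape field of segments on $\overline{H'}$ whose direction is $C^1$ in $H'$. The following are equivalent.*

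1. *The integral curves of $\mathfrak F$ are straight.*
2. *Every domain $H-F$, with $H$ a Jordan domain and $F\subset H$ compact, has a normalized conformal map into $H'$ under which each hole corresponds to a point or to a set in the image of $\mathfrak F$, for any choice of the normalizing points.*
3. *The same holds for those domains which have countably many holes, all but one of them isolated.*

The terms used here are defined in Section 2.

### What Remains Open

We have not been able to take $\epsilon=0$ in Theorem 5.2 for every continuous assignment, even when all the shapes are segments. The proofs below give no information when the axis is merely continuous.

### Organization of the paper

Section 2 contains definitions and the two theorems we quote. The approximating maps are constructed in Section 3. Section 4 treats circle domains, and Section 5 arbitrary domains. Section 6 proves the positive part of Theorem 6.1, and Section 7 the negative part. Sections 3, 4 and 7 do not depend on [O].

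## 2. Basic Definitions and Notations

A *shape* is a compact convex planar set with more than one point. A homothety is a map $z\mapsto az+c$ with $a>0$. Limits of compact sets are taken in the Hausdorff metric. We write $\operatorname{osc}_Eu$ for the diameter of $u(E)$.

Following [Sch1], a *shape field* on $\overline{H'}$ is a continuous assignment of a shape $\mathfrak F(p)$ to each point $p$. Its *image* consists of the sets $P\subset\overline{H'}$ which are homothetic to $\mathfrak F(p)$ for some $p\in\partial P$. For a segment, $\partial P=P$.

We consider domains $G$ of two kinds.

- In the *plane case*, $G=\hat{\mathbb C}-F$ with $F\subset\mathbb C$ compact. A conformal map of $G$ is *normalized* if $f(z)=z+O(1/z)$ at $\infty$.
- In the *Jordan case*, $G=H-F$, where $H$ is a bounded Jordan domain and $F\subset H$ is compact. A second bounded Jordan domain $H'$ is given, with counterclockwise triples $z_k\in\partial H$ and $z_k'\in\partial H'$. A conformal map of $G$ into $H'$ is *normalized* if it extends to a homeomorphism of $\partial H$ onto $\partial H'$ taking $z_k$ to $z_k'$.

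The *holes* are the components of $F$. They form a compact, totally disconnected metrizable space. We call $G$ a *circle domain* if every hole is a point or a round disk and, in the Jordan case, $H$ is the unit disk.

We use these standard facts. A normalized map $f$ extends to a homeomorphism between the spaces obtained by collapsing each hole of $G$, and each hole of $f(G)$, to a point. The hole corresponding to $b$ is denoted $f[b]$. Its boundary consists of the limits of sequences $f(z_m)$, where $z_m\in G$ tends to a point of $\partial b$. There are nested Jordan curves in $G$ whose insides shrink to $b$, and the insides of their images shrink to $f[b]$. An isolated hole which is not a point never corresponds to a point.

**2.1 Finite Theorem** [Sch1, Theorems 9.1 and 9.6]. *In the Jordan case, suppose that there are finitely many holes, none of them a point. Given shapes $P_b$, there is a normalized map with each $f[b]$ homothetic to $P_b$. Given a shape field on $\overline{H'}$, there is a normalized map with each $f[b]$ in its image.*

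**2.2 Koebe's Theorem** [O, Theorem 1.1]. *Every domain in $\hat{\mathbb C}$ is conformally equivalent to one whose complementary components are points and round disks.*

## 3. The Approximating Maps

**3.1 Three Point Lemma.** *Let $h_n$ be conformal maps of $\{\rho_n<|z|<1\}$ into the unit disk, which extend to homeomorphisms of the unit circle fixing three given points. If $\rho_n=\rho$, then a subsequence converges locally uniformly on $\{\rho<|z|\le1\}$ to a map of the same kind. If $\rho_n\to0$, then $h_n$ converges to the identity.*

*Proof.* Reflect in the unit circle. Univalent meromorphic functions which fix three interior points form a normal family with univalent limits. If $\rho_n\to0$, every limit is univalent in $\mathbb C-\{0\}$. It is therefore a Möbius map with three fixed points. ∎

Let $G$ be a circle domain, and let $D_1,D_2,\dots$ be those holes which are disks. Set $G_n=\mathbb C-\bigcup_{j\le n}D_j$. If the list is finite, then $G_n$ is eventually constant.

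**3.2 Approximation Lemma.** *Let shapes $P_b$ be given or, in the Jordan case, a shape field. There are an open disk $U_0\supset F$, a normalized map $f$ of $G$, and conformal maps $f_n$ of $U_0\cap G_n$, for $n$ in some infinite set, with the following properties.*

1. *$f_n\to f$ locally uniformly in $U_0\cap G$.*
2. *For $j\le n$, the hole $f_n[D_j]$ has the prescribed shape, and $f_n$ extends continuously to $\partial D_j$.*
3. *The values of $f_n$ and the sets $f_n[D_j]$ lie in a fixed compact set, which in the Jordan case is contained in $H'$.*
4. *For each hole $b$ and each neighborhood $W$ of $f[b]$, there is a neighborhood $V$ of $b$ such that $f_n(V\cap\overline{G_n})\subset W$ for large $n$.*
5. *For each disk $b$, the sets $f_n[b]$ converge to a convex set $Q_b\subset f[b]$.*

*Proof.* In the Jordan case, apply the Finite Theorem to $H\cap G_n$. Let $\phi$ map $H'$ conformally onto $H$, with $\phi(z_k')=z_k$. By Montel's theorem and Lemma 3.1, applied to $\phi\circ f_n$, a subsequence converges in $G$ to a normalized map. Take $U_0\supset F$ with closure in $H$.

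In the plane case we may assume that $F\subset\{|z|<1\}$. Apply the Finite Theorem with $H=H'=\{|z|<n\}$, fixing the points $n,in,-n$. Write $f_n=\sum a_kz^k$ in $1<|z|<n$. By Lemma 3.1, $f_n(nz)/n\to z$, and so $a_1\to1$. Cauchy's estimate gives $|a_k|\le n^{1-k}$ for $k\ge1$. The area enclosed by the image of a circle is positive, so
$$\sum_{k\ge1}k|a_{-k}|^2\le\sum_{k\ge1}k|a_k|^2 .$$
Subtract $a_0$ from $f_n$. The maps are now locally bounded in $|z|>1$, and every limit has the form $z+O(1/z)$. Take $U_0=\{|z|<2\}$. Since $f_n(U_0\cap G_n)$ lies inside $f_n(\partial U_0)$, a subsequence converges in $G-\{\infty\}$ to a normalized map.

In both cases, (3) follows from the convergence of $f_n$ on $\partial U_0$. The continuous extension in (2) exists because the boundary of a convex set is locally connected. For (4), choose a Jordan curve $\gamma\subset G\cap U_0$ around $b$ such that $f(\gamma)$ and its inside lie in $W$. The same then holds for $f_n(\gamma)$ when $n$ is large, and we take $V$ to be the inside of $\gamma$. A diagonal argument and (4) give (5). ∎

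By (3), there is a constant $A$ such that for all $n$,
$$|f_n|\le A,\qquad \int_{U_0\cap G_n}|f_n'|^2+\sum_{j\le n}\operatorname{area}f_n[D_j]\le\pi A^2. \tag{3.1}$$

## 4. Circle Domains

Fix a hole $b$ and a point $z_0\in\partial b$. If $b=D_j$, we consider only $n\ge j$. Let $C_t$ be the circle of radius $t$ about $z_0$, and $B_t$ the open disk it bounds. Set
$$\Gamma_n(t)=(C_t\cap\overline{G_n})\ \cup\ \bigcup\{\partial D_j:\ j\le n,\ D_j\ne b,\ D_j\cap C_t\ne\emptyset\}.$$
For small $t$ this set is connected. If $b$ is a disk, it meets $\partial b$.

**4.1 Oscillation Lemma.** *Let $U$ be a neighborhood of $z_0$. Let $u_n$ be real or vector valued functions, continuous on $U\cap\overline{G_n}$ and of class $W^{1,2}$ in $U\cap G_n$. Suppose that*
$$\int_{U\cap G_n}|\nabla u_n|^2+\sum_{j\le n,\ b\ne D_j\subset U}(\operatorname{osc}_{\partial D_j}u_n)^2\le M .$$
*Then for each $\epsilon>0$ there is $\delta>0$ such that, for every $n$, some $t_n>\delta$ satisfies*
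$$\Gamma_n(t_n)\subset B_\epsilon,\qquad \operatorname{osc}_{\Gamma_n(t_n)}u_n<\epsilon .$$

*Proof.* Only finitely many disks exceed any given size, so a disk other than $b$ which comes close to $z_0$ is small. Given $N$, we can therefore choose $N$ disjoint small annuli $\{\rho\le|z-z_0|\le2\rho\}$ in $U\cap B_\epsilon$ with this property: a disk other than $b$ which meets one of them lies in $U\cap B_\epsilon$ and meets no other. Let $\delta$ be the least inner radius.

Fix $n$. One of the annuli, together with the disks meeting it, contributes at most $M/N$ to the sum in the hypothesis. For almost every $t\in(\rho,2\rho)$,
$$\operatorname{osc}_{\Gamma_n(t)}u_n\le\int_{C_t\cap G_n}|\nabla u_n|+\sum_{j\le n,\ D_j\ne b,\ D_j\cap C_t\neq\emptyset}\operatorname{osc}_{\partial D_j}u_n .$$
Let $s_j$ be the measure of the set of $t\in(\rho,2\rho)$ for which $C_t$ meets $D_j$. The intersection of $D_j$ with the annulus contains a disk of diameter $s_j$, so $\sum s_j^2\le12\rho^2$. By the Cauchy-Schwarz inequality, the mean of the right side over $t$ is at most $(\sqrt{3\pi}+\sqrt{12})\sqrt{M/N}$. This is less than $\epsilon$ when $N$ is large. ∎

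**4.2 Hull Lemma.** *For small $t$, the set $f_n(B_t\cap G_n)$ lies in the convex hull of $f_n(\Gamma_n(t))$ if $b$ is a point. It lies in the convex hull of $f_n(\Gamma_n(t))\cup f_n[b]$ if $b$ is a disk.*

*Proof.* Let $\lambda$ be a nonzero real linear functional, and maximize $\lambda\circ f_n$ over $\overline{B_t}\cap\overline{G_n}$. Since $f_n$ is open, the maximum is not attained in $B_t\cap G_n$. Nor is it attained on $\partial D_j$ with $D_j\subset B_t$, because $f_n(B_t\cap G_n)\cup f_n[D_j]$ is then a neighborhood of $f_n[D_j]$. So it is attained on $\Gamma_n(t)$ or, when $b$ is a disk, on $\partial b$. ∎

**4.3 Theorem.** *Let $G$ be a circle domain, in either case, and let shapes $P_b$ be assigned to its holes. Let $\theta$ be a continuous real function of class $W^{1,2}$ on a neighborhood of $F$, with $\sum_j(\operatorname{osc}_{D_j}\theta)^2<\infty$. Assume the following.*

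*(i) There is a constant $C$ such that each hole $b$ contains a point $z$ with $\operatorname{width}(P_b,\theta(z))^2\le C\operatorname{area}(P_b)$.*

*(ii) If holes $b_k\ne b$ converge to a point $z\in b$, and the fatness of $P_{b_k}$ tends to zero, then $P_b$ is a segment of direction $\theta(z)$.*

*Then there is a normalized map $f$ such that each $f[b]$ is a point or is homothetic to $P_b$.*

Any Lipschitz $\theta$ has the required regularity.

*Proof.* Take $f_n$ and $f$ from the Approximation Lemma. Fix a hole $b$, and set $K=f[b]$. Note that $K$ lies in the convex hull of $\partial K$. Let $z_0\in\partial b$, and let $K(z_0)$ be the set of limit values of $f$ at $z_0$. The sets $K(z_0)$ cover $\partial K$.

**Case 1:** *the holes other than $b$ which lie in some neighborhood of $z_0$ have shapes of fatness bounded below.*

By (3.1), the Oscillation Lemma applies to $u_n=f_n$. Hence $f_n(\Gamma_n(t_n))$ has diameter less than $\epsilon$.

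If $b$ is a point, the Hull Lemma shows that $f_n(B_\delta\cap G)$ has diameter at most $\epsilon$. The same follows for $f$, so $K(z_0)$ is a point.

If $b$ is a disk, then $f_n(\Gamma_n(t_n))$ meets the convex set $f_n[b]$. By the Hull Lemma, $f_n(B_\delta\cap G)$ lies within $\epsilon$ of $f_n[b]$. Letting $n\to\infty$, and then $\epsilon\to0$, gives $K(z_0)\subset Q_b$.

**Case 2:** *there is no such neighborhood.*

By (ii), $P_b$ is a segment of direction $\theta(z_0)$. Set
$$u_n(z)=\operatorname{Im}\big(e^{-i\theta(z)}f_n(z)\big).$$
Then $|\nabla u_n|\le|f_n'|+A|\nabla\theta|$. The inequality in (i) is invariant under homotheties, so
$$\operatorname{osc}_{\partial D_j}u_n\le\big(C\operatorname{area}f_n[D_j]\big)^{1/2}+2A\operatorname{osc}_{D_j}\theta .$$
By (3.1), the Oscillation Lemma applies to $u_n$.

Let $\lambda(w)=\operatorname{Im}(e^{-i\theta(z_0)}w)$. Since $|u_n-\lambda\circ f_n|\le A|\theta-\theta(z_0)|$, the oscillation of $\lambda\circ f_n$ on $\Gamma_n(t_n)$ is at most
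$$\epsilon'=\epsilon+2A\operatorname{osc}_{B_\epsilon}\theta ,$$
which tends to zero with $\epsilon$.

If $b$ is a point, the Hull Lemma bounds the oscillation of $\lambda\circ f_n$ on $B_\delta\cap G$ by $\epsilon'$. So $K(z_0)$ lies in a line parallel to $P_b$.

If $b$ is a disk, then $\lambda$ is constant on $f_n[b]$, and this segment meets $f_n(\Gamma_n(t_n))$. So $f_n(B_\delta\cap G)$ lies within $\epsilon'$ of the line containing $f_n[b]$. In the limit, $K(z_0)$ lies in the line parallel to $P_b$ which contains $Q_b$.

We now combine the cases. If $b$ is a point, then $K$ is a point in Case 1, and a point or a segment parallel to $P_b$ in Case 2. If $b$ is a disk and $P_b$ has interior, only Case 1 occurs. Then $\partial K\subset Q_b\subset K$, so $K=Q_b$, which is a point or is homothetic to $P_b$. If $b$ is a disk and $P_b$ is a segment, both cases place $K(z_0)$ in the same line parallel to $P_b$. So $K$ is a continuum in that line. ∎

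## 5. Arbitrary Domains

*Proof of Theorem 5.1.* By Koebe's Theorem and a Möbius transformation, some normalized map takes $G$ onto a circle domain. The hypotheses involve only the Dirichlet integral in $G$ and the topology of the space obtained by collapsing the holes. They are therefore preserved, and we may assume that $G$ is a circle domain.

Conditions (i) and (ii) of Theorem 4.3 follow from (a) and (b). Indeed, in the situation of (ii), $P_b$ is a segment by (a), and its direction is $\theta(b)$ by (b). Also $\operatorname{osc}_{D_j}\theta=0$.

It remains to see that $\theta$ is of class $W^{1,2}$ across $F$. The set $E=\theta(F)$ is compact and has measure zero. Let $\chi_k$ be the indicator function of $\{s:\operatorname{dist}(s,E)>1/k\}$, and set
$$\theta_k(z)=\int_0^{\theta(z)}\chi_k(s)\,ds .$$
Each $\theta_k$ is locally constant near $F$, and $|\nabla\theta_k|\le|\nabla\theta|$ in $G$. So the $\theta_k$ are bounded in $W^{1,2}$ on a neighborhood of $F$. They converge uniformly to $\theta$, because $E$ has measure zero. Hence $\theta\in W^{1,2}$ there, and Theorem 4.3 applies. ∎

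*Proof of Theorem 5.2.* Let $Z$ be the closed set of holes whose shape is a segment. The direction of $P_b$ is continuous on $Z$. The space of holes is compact and totally disconnected, so it carries a locally constant function $\theta$ which differs from this direction on $Z$ by less than $\epsilon$, modulo $\pi$. Extend $\theta$ to be locally constant near $F$.

Let $O$ be the set of holes $b$ such that every longest chord of $P_b$ makes an angle less than $\epsilon$ with the direction $\theta(b)$. This set is open and contains $Z$. For $b\in O$, rotate $P_b$ by less than $\epsilon$ so that a longest chord has direction $\theta(b)$. If the rotated shape has diameter $d$, and width $h$ across this chord, then its area is at least $hd/2\ge h^2/2$. Off $O$ we do not rotate, and there the fatness is bounded below by compactness.

Thus (b) holds for the new shapes. Rotations preserve fatness, so (a) holds too. ∎

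Both theorems hold also in the Jordan case, with the same proofs. There the outer boundary is isolated, so the map given by Koebe's Theorem can be chosen to extend to a homeomorphism of $\partial H$ onto the unit circle.

**5.3 Corollary.** *Every domain containing $\infty$ has normalized maps realizing each of the following prescriptions, with points allowed.*

1. *Horizontal segments on a given closed set of holes, and round disks on all the others.*
2. *Rectangles, or ellipses, with horizontal and vertical axes, whose ratio of height to length is a given continuous function with values in $[0,\infty]$.*
3. *Segments of direction $\theta(b)$, where $\theta$ has the regularity required in (b).*

*Proof.* For (1) take $\theta=0$. For (2), choose an open and closed set of holes which contains those with ratio $0$ and omits those with ratio $\infty$. Take $\theta=0$ on this set and $\theta=\pi/2$ off it. Part (3) is immediate. ∎

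## 6. Fields of Segments

*Proof of Theorem 6.1.* Clearly (2) implies (3). Section 7 shows that (3) implies (1). Here we assume (1) and prove (2).

Let $\theta(w)$ be a $C^1$ choice of the direction of $\mathfrak F(w)$ in $H'$, and let $L(w)$ be the line through $w$ in this direction. Set
$$\Psi(w)=\big(\theta(w),\ \operatorname{Im}(e^{-i\theta(w)}w)\big).$$
A segment in $H'$ which belongs to the image of $\mathfrak F$ is tangent at some point to an integral curve. By (1), it is part of that curve. Hence $\Psi$ is constant on it. Also, if $|w|\le A$, then
$$\operatorname{dist}(w,L(p))\le(1+A)\,|\Psi(w)-\Psi(p)|. \tag{6.1}$$

We may assume that $G$ is a circle domain. Take $f_n$ and $f$ from the Approximation Lemma. Fix a hole $b$ and a point $z_0\in\partial b$, and set $K=f[b]$. The functions $u_n=\Psi\circ f_n$ are constant on each $\partial D_j$ with $j\le n$. They have bounded energy, by (3.1) and part (3) of that lemma. So the Oscillation Lemma applies.

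Choose $p_n\in f_n(\Gamma_n(t_n))$, with $p_n\in f_n[b]$ if $b$ is a disk. By (6.1) and the Hull Lemma, $f_n(B_\delta\cap G)$ lies within $(1+A)\epsilon$ of $L(p_n)$.

If $b$ is a disk, then $L(p_n)$ is the line containing $f_n[b]$. It converges to $L(p)$, where $p$ is any point of $Q_b\subset K$. As $\epsilon$ and $z_0$ are arbitrary, $\partial K\subset L(p)$.

If $b$ is a point, let $p(\epsilon)$ be a limit point of the $p_n$. Then $\partial K$ lies within $(1+A)\epsilon$ of $L(p(\epsilon))$. By part (4) of the Approximation Lemma, the points $p(\epsilon)$ accumulate at some $p\in K$ as $\epsilon\to0$. Again $\partial K\subset L(p)$.

In both cases $p\in K\subset L(p)$. So $K$ is a point or belongs to the image of $\mathfrak F$. ∎

## 7. A Domain Which Cannot Be Uniformized

Suppose that not all the integral curves of $\mathfrak F$ are straight. The idea is that a tight array of very small holes must be mapped close to a single integral curve. We let many such arrays converge to a point, and show that this point is stretched into an arc of the curve.

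### The Construction

Choose coordinates so that $0\in H'$, $\theta(0)=0$, and the integral curve through $0$ has nonzero curvature there. On a small disk $\Delta$ about $0$, with $\overline\Delta\subset H'$, all the integral curves have nonzero curvature. By the flow box theorem we may also assume that there is $\psi\in C^1(\Delta)$, constant along the integral curves, with
$$|\nabla\psi|\le1,\qquad \partial\psi/\partial(\operatorname{Im}w)\ge1/2 .$$
Let $P\subset\Delta$ be a segment of length $\ell$ in the image of $\mathfrak F$. At each of its points, $P$ makes an angle $O(\ell)$ with the field. Therefore
$$\operatorname{osc}_P\psi\le C\ell^2. \tag{7.1}$$

Take $H=H'$ and $z_k=z_k'$. Let $N=1000$. Near $0$ use the coordinate $\zeta=x+iy$, where $z=\exp(-\pi\zeta/N)$ and $y$ is taken modulo $2N$. For $k\ge k_0$ and $0\le m<N$, call the square $[k,k+1]\times[2m,2m+1]$ a *box* of level $k$. The $N$ half strips between the rows of boxes are the *corridors*.

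Divide each box of level $k$ into square cells of side $h_k=8^{-k^2}$. In each cell, take the concentric closed square of side $(1-\tau_k)h_k$, where $\tau_k=4^{-k^2}$. Let $F$ consist of all these squares and the point $z=0$, and let $G=H-F$. This domain has countably many holes, and only $\{0\}$ is not isolated.

By Lemma 3.1, transferred to $H$ by a Riemann map, the normalized maps of $G$ tend to the identity as $k_0\to\infty$. Fix $k_0\ge1$ so large that each of them takes the part $x\ge k_0$ of $G$, and all the holes, into $\Delta$.

**7.1 Proposition.** *Let $f$ be a normalized map of $G$ such that $f[S]$ is in the image of $\mathfrak F$ for every square hole $S$. Then $K=f[\{0\}]$ is not a point, and $\psi$ is constant on $K$.*

A segment on which $\psi$ is constant would be a straight piece of an integral curve in $\Delta$. So $K$ is neither a point nor a segment, and the proposition completes the proof of Theorem 6.1.

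*Proof.* Write $g(\zeta)=f(z)$. Below, $C$ denotes constants which may depend on $f$ and $N$, but not on $k$ or $x$. The *trace* of a set in the $\zeta$-cylinder is the image of its part in $G$, together with the sets $f[S]$ for the holes $S$ which it meets. For a horizontal or vertical segment $I$, the oscillation of $\psi$ on the trace of $I$ is at most
$$V(I)=\int_{I\cap G}|g'|\,|d\zeta|+\sum_{S\cap I\ne\emptyset}\operatorname{osc}_{f[S]}\psi .$$

**Step 1: $\psi$ is nearly constant along the rows of boxes.** Let $S$ be a hole of level $k$, and let $\ell_S$ be the length of $f[S]$. The concentric square loops around $S$ in its cell have length at most $4h_k$, and their images have length at least $2\ell_S$. They fill a collar of thickness $\tau_kh_k/2$. By the Cauchy-Schwarz inequality,
$$\ell_S^2\le\frac2{\tau_k}\operatorname{area}g(\text{collar}).$$
The images of the collars are disjoint subsets of $\Delta$. The part of a box which lies in $G$ has area at most $2\tau_k$. By (7.1), the mean of $V(I)$ over the horizontal unit segments crossing a box of level $k$ is therefore at most
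$$C\sqrt{\tau_k}+Ch_k/\tau_k\le C\,2^{-k^2}. \tag{7.2}$$
The same holds for vertical segments.

Multiply (7.2) by $2^{k^2/2}$ and sum over $k$. It follows that for each $m$ there is $y_m\in(2m,2m+1)$ with $V([k,k+1]\times\{y_m\})\le C2^{-k^2/2}$ for all $k$. So there are numbers $c_m$ such that
$$|\psi-c_m|\le C2^{-k^2/2}\quad\text{on the trace of }[k,\infty)\times\{y_m\}. \tag{7.3}$$

**Step 2: $\psi$ is constant on $K$.** Let $\Gamma(x)$ be the trace of the circle $\operatorname{Re}\zeta=x$. It consists of $N$ pieces coming from the boxes, and $N$ arcs $\sigma_m(x)$ coming from the corridors. Let $s_m(x)$ be the length of $\sigma_m(x)$. Let $a(x)$ be the area of the image of the part $\operatorname{Re}\zeta>x$ of the corridors. Then
$$\sum_m s_m(x)^2\le-a'(x). \tag{7.4}$$

Since $a$ is finite, (7.2) and (7.4) give a sequence $x_j\to\infty$ along which $\operatorname{osc}_{\Gamma(x_j)}\psi\to0$. Hence all the $c_m$ have the same value $c$. By (7.2) and (7.3), there is a function $t(x)$ such that
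$$|\psi-c|\le t(x)\ \text{ on the box pieces of }\Gamma(x),\qquad\int_k^{k+1}t(x)\,dx\le C2^{-k^2/2}. \tag{7.5}$$

Say that $w$ is *enclosed* by $\Gamma(x)$ if $w\in K$, or if $w=g(\zeta)$ with $\operatorname{Re}\zeta>x$. Every path in $\overline\Delta$ from an enclosed point to $\partial\Delta$ meets $\Gamma(x)$. Indeed, a path which avoids $\Gamma(x)$ corresponds, by collapsing holes, to a connected subset of $H$ which avoids the circle. This subset stays inside the circle, so the path stays in $\Delta$.

Apply this to the two vertical segments from a point $w\in K$ to $\partial\Delta$. Since $\psi$ increases upward, $\psi(w)$ lies between the minimum and the maximum of $\psi$ on $\Gamma(x_j)$. Hence $\psi=c$ on $K$.

**Step 3: the area decays at a rate independent of $N$.** Let $w$ be enclosed by $\Gamma(x)$, with $\psi(w)>c+t(x)$. Moving upward from $w$, we reach a point $w'\in\Gamma(x)$. By (7.5), $w'$ lies on some $\sigma_m(x)$. The endpoints of this arc belong to box pieces, so $\psi(w')\le c+t(x)+s_m(x)$. Thus $|w-w'|\le2s_m(x)$, and $w$ lies within $3s_m(x)$ of the first endpoint of $\sigma_m(x)$. The same holds, moving downward, if $\psi(w)<c-t(x)$.

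The set where $|\psi-c|\le t(x)$ has area at most $Ct(x)$. Using (7.4), we get
$$a(x)\le9\pi\sum_ms_m(x)^2+Ct(x)\le-9\pi a'(x)+Ct(x).$$
So the derivative of $e^{x/(9\pi)}a(x)$ is at most $Ce^{x/(9\pi)}t(x)$. This is integrable by (7.5). Therefore
$$a(x)\le Ce^{-x/(9\pi)}. \tag{7.6}$$

**Step 4: $K$ is not a point.** Suppose that $K=\{w_0\}$. Then $g\to w_0$ as $x\to\infty$. By (7.6) and the Cauchy-Schwarz inequality on unit intervals, the mean of $\int_x^\infty|g'(\xi+iy)|\,d\xi$ over the heights $y$ of the corridors is at most $Ce^{-x/(18\pi)}$. So for each large $x$ there is a set $Y$ of these heights, of measure at least $N/2$, such that
$$|g(x+iy)-w_0|\le r:=Ce^{-x/(18\pi)}\qquad(y\in Y).$$
The circle $\operatorname{Re}\zeta=k_0$ lies in $G$, so its image has a positive distance $r_0$ from $w_0$.

For $y\in Y$, the image of $[k_0,x]\times\{y\}$ crosses the annulus $r<|w-w_0|<r_0$. In the metric $|dw|/|w-w_0|$, this annulus has width $\Lambda=\log(r_0/r)$ and area $2\pi\Lambda$. Apply the Cauchy-Schwarz inequality on each segment and integrate over $Y$. This gives
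$$\frac N2\,\Lambda^2\le2\pi\Lambda\,x .$$
But $\Lambda=x/(18\pi)+O(1)$. Letting $x\to\infty$ yields $N\le72\pi^2<1000$, a contradiction. ∎

**Remark 7.2.** The same set $F$ shows that condition (a) of Theorem 5.1 is needed, even for smooth strictly convex shapes. Work in the plane case. Take $\psi=\operatorname{Im}w$, and let $\Delta$ be a sufficiently large disk. To each hole of level $k$ assign an ellipse with horizontal major axis and axis ratio $16^{-k^2}$. To $\{0\}$ assign a round disk. Condition (b) holds with $\theta=0$.

A box has $h_k^{-2}$ holes, so these contribute at most $C16^{-k^2}/h_k=C2^{-k^2}$ to the mean of $V(I)$. Thus (7.2) holds, and the rest of the proof is unchanged. Under any normalized map which realizes the ellipses, the hole $\{0\}$ corresponds to a horizontal segment of positive length.

## References

[Br] M. Brandt, *Ein Abbildungssatz für endlich-vielfach zusammenhängende Gebiete*, Bull. Soc. Sci. Lett. Łódź 30 (1980).

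[C-M-S] R. Courant, B. Manel and M. Shiffman, *A general theorem on conformal mapping of multiply connected domains*, Proc. Nat. Acad. Sci. U.S.A. 26 (1940), 503–507.

[E-R] B. Esmayli and K. Rajala, *Conformal uniformization of domains bounded by quasitripods*, arXiv:2401.08485.

[F-W] C. H. FitzGerald and F. Weening, *Existence and uniqueness of rectilinear slit maps*, Trans. Amer. Math. Soc. 352 (2000), 485–513.

[Ha] A. N. Harrington, *Conformal mappings onto domains with arbitrarily specified boundary shapes*, J. Analyse Math. 41 (1982), 39–53.

[H-S] Z.-X. He and O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. 137 (1993), 369–406.

[K-N] C. Karafyllia and D. Ntalampekos, *Koebe uniformization, John domains, and transboundary modulus*, arXiv:2609.31216.

[O] OpenAI, *Koebe's circle-domain conjecture*, preprint, September 2026, github.com/openai/math.

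[Sch1] O. Schramm, *Combinatorically prescribed packings and applications to conformal and quasiconformal maps*, arXiv:0709.0710.

[Sch2] O. Schramm, *Transboundary extremal length*, J. Analyse Math. 66 (1995), 307–329.
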